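\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[On Gy\'arf\'as' conjecture for matchings that miss a color]{On Gy\'arf\'as' conjecture for matchings that miss a color:\\ blow-ups and absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Alon, Frankl, and Lov\'asz says how large $n$ has to be for every $t$-coloring of the $r$-subsets of $\{1,\dots,n\}$ to contain $k$ pairwise disjoint sets of the same color. Gy\'arf\'as conjectured that $n \ge kr+\lfloor (k-1)/(1+r+\dots+r^{t-2})\rfloor$ suffices if the $k$ sets only have to miss one of the $t$ colors. This was known for $t=2$, for $r=2$, and for $r=t=3$. Here we prove the conjecture, whose bound is exact, for all $r$ and $t$, provided that $k$ is sufficiently large. We reduce the problem to colorings of multisets on $t$ points, determine the extremal ones, and show that their blow-ups absorb any bounded set of further points.
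\end{abstract}

\maketitle

\section{Introduction}

Color the $r$-element subsets of $[n]=\{1,\dots,n\}$ with $t$ colors. A \emph{matching} is a family of pairwise disjoint $r$-subsets. Alon, Frankl, and Lov\'asz~\cite{afl} showed that $n\ge kr+(k-1)(t-1)$ forces a monochromatic matching of size~$k$. This settled a conjecture of Erd\H os and generalized Lov\'asz' solution~\cite{lovasz} of Kneser's problem.

Gy\'arf\'as, S\'ark\"ozy, and Selkow~\cite{gss} asked what happens if the matching may use several colors. For graphs, that is, for $r=2$, they found the exact answer when all colors but one are allowed. Gy\'arf\'as proposed the following extension to hypergraphs; see~\cite{bushaw,terpai} and Remark~\ref{rem:s}.

\begin{conjecture}[Gy\'arf\'as]
\label{conj}
Let $r,t\ge 2$ and $k\ge 1$ be integers, and let
$$n\ \ge\ kr+\left\lfloor \frac{k-1}{1+r+\dots+r^{t-2}}\right\rfloor.$$
Then every $t$-coloring of the $r$-subsets of $[n]$ admits a matching of size $k$ that misses a color.
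\end{conjecture}

The case $t=2$ is contained in~\cite{afl}, and the case $r=2$ in~\cite{gss}. Bushaw et al.~\cite{bushaw} verified the instance $r=t=3$, $k=4$, and Terpai~\cite{terpai} proved the case $r=t=3$ for all~$k$. We know of no other pair $(r,t)$ for which the conjecture has been established, even asymptotically in~$k$. Applying the theorem of Alon, Frankl, and Lov\'asz $t-1$ times gives a matching that misses a color and leaves about $n/\binom{r+t-1}{r}$ points uncovered. The conjecture predicts about $n/(1+r+\dots+r^{t-1})$, a fraction that is exponentially rather than polynomially small in~$t$.

Here we prove the conjecture for every $r$ and $t$ and all large matchings (Theorem~\ref{thm:main2} is a reformulation in terms of uncovered points):

\begin{theorem}
\label{thm:main}
For all integers $r,t\ge 2$ there is a $k_0$ such that Conjecture~\ref{conj} holds for every $k\ge k_0$.
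\end{theorem}

The bound on $n$ cannot be lowered, so this determines the corresponding Ramsey number exactly for $k \ge k_0$. We do not settle the finitely many remaining values of $k$ for each pair $(r,t)$, and our proof does not give an explicit~$k_0$.

Our proof uses blow-ups, which resemble a construction of Aslam, Chen, Coldren, Frick, and Setiabrata~\cite[Lemma~3.1]{accfs}. They replace each point of the ground set by a block of copies, which turns a coloring problem with multiplicities into one about pairwise disjoint sets. We use blow-ups in both directions. From a large counterexample we extract a coloring of multisets on only $t$ points, where the problem becomes a question about a $t\times t$ matrix. The blow-up of this coloring is then found inside the counterexample and is used to build the matching. No topology is needed.

Several other ingredients have precedents. Combining linear programming duality with the nibble goes back to Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov~\cite{afhrrs}. Removing small configurations that serve all colors at once is a device of Burr, Erd\H os, and Spencer~\cite{bes}. For monochromatic matchings, structural reductions and stability are the subject of recent work of Liu, Turevskii, Wang, and Yan~\cite{ltwy} and of Kan, Lu, and Yuan~\cite{kly}, and we claim no novelty for the general idea of such a reduction.

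Section~\ref{sec:transition} restates the problem and introduces the relevant colorings of multisets and their blow-ups. The main result is proved in Section~\ref{sec:proof}. In Section~\ref{sec:final} we comment on small $k$ and on matchings that miss several colors.

\section{Transition to multisets and blow-ups}
\label{sec:transition}

Fix $r,t\ge 2$. For $d\ge 0$ let $T_d=1+r+\dots+r^{d-1}$, so that $T_0=0$, and write $T=T_t$. We refer to $r$-subsets as \emph{edges}. Matchings of size $k$ are the hyperedges of the Kneser hypergraph $\KG^k(n,r)$. Thus~\cite{afl} decides when the vertices of this hypergraph can be $t$-colored so that each hyperedge sees at least two colors, and Conjecture~\ref{conj} decides when each hyperedge can see all $t$ colors.

We recall the example that shows the bound to be tight. Let $h=\lfloor (k-1)/T_{t-1}\rfloor$ and $n=kr+h-1$. Split $[n]$ into sets $V_1,\dots,V_t$ with $|V_c|=r^{c-1}h$ for $c<t$, and color an edge by the least $c$ such that it meets~$V_c$. A matching without color $t$ has at most $T_{t-1}h\le k-1$ edges. A matching without color $c<t$ covers at most $(r-1)T_{c-1}h=|V_c|-h$ points of~$V_c$, and hence fewer than $kr$ points in total.

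Now let $\chi$ be any $t$-coloring of the edges on a finite set~$V$. For $U\subseteq V$ and a color $c$ let $u_c(U)$ be the least number of points of $U$ left uncovered by a matching in $U$ without edges of color~$c$. Call $U$ \emph{bad} if
$$T\cdot u_c(U)\ >\ |U|+(r-1)(T-1)\qquad\text{for every color } c.$$
We will show that large sets are never bad. A \emph{tile} is a set $W$ of $T$ points with $u_c(W)\le 1$ for every~$c$.

\begin{lemma}
\label{lem:tile}
If $U$ is bad and $W\subseteq U$ is a tile, then $U\setminus W$ is bad.
\end{lemma}

\begin{proof}
We have $u_c(U\setminus W)\ge u_c(U)-1$ for every $c$, and $|U\setminus W|=|U|-T$.
\end{proof}

We identify a multiset on $[t]$ with its vector of multiplicities $\m=(m_1,\dots,m_t)$, and we write $|\m|=\sum_i m_i$ and $\sigma(\m)=m_1+\dots+m_{t-2}$. For $j\in\{0,\dots,r-1\}$ define a coloring $\varphi_j$ of the multisets with $|\m|=r$ by
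$$\varphi_j(\m)=\begin{cases}
\min\{c : m_c>0\} & \text{if } \sigma(\m)>0,\\
t-1 & \text{if } \sigma(\m)=0 \text{ and } m_{t-1}>j,\\
t & \text{if } \sigma(\m)=0 \text{ and } m_{t-1}\le j.
\end{cases}$$
Disjoint sets $V_1,\dots,V_t\subseteq V$ are the \emph{blocks} of a \emph{blow-up of $\varphi_j$} if, after a suitable renaming of the colors, every edge $e\subseteq V_1\cup\dots\cup V_t$ has color $\varphi_j(|e\cap V_1|,\dots,|e\cap V_t|)$. The example above is a blow-up of~$\varphi_0$. Whenever we work with a particular blow-up we rename the colors accordingly. This does not affect which sets are bad or are tiles.

With $\varphi_j$ we associate the linear forms
\begin{align*}
z_c(\m)&=m_c-(r-1)(m_1+\dots+m_{c-1}) \qquad\text{for } c\le t-2,\\
z_{t-1}(\m)&=m_{t-1}-\tfrac{j}{r-j}\,m_t-(r-1)\sigma(\m),\\
z_t(\m)&=m_t-\tfrac{r-1-j}{j+1}\,m_{t-1}-(r-1)\sigma(\m).
\end{align*}
They detect the coloring: directly from the definitions,
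\begin{equation}
\label{eq:detect}
z_c(\m)>0\qquad\text{if } |\m|=r \text{ and } \varphi_j(\m)=c.
\end{equation}
Define a vector $\p=(p_1,\dots,p_t)$ and weights $\lambda_1,\dots,\lambda_t$ by $p_c=r^{c-1}$ and $\lambda_c=r^{t-c}$ for $c\le t-2$, and by
$$p_{t-1}=(j+1)r^{t-2},\qquad p_t=(r-j)r^{t-2},\qquad \lambda_{t-1}=r-j,\qquad \lambda_t=j+1.$$
Summing geometric series gives
\begin{equation}
\label{eq:identities}
|\p|=\sum_c\lambda_c=T,\qquad z_c(\p)=1 \ \text{ for all } c,\qquad \lambda_a-(r-1)\sum_{c>a}\lambda_c=1 \ \text{ for } a\le t-2.
\end{equation}
Finally let $\varepsilon_c=r-1$ for $c\le t-2$, $\varepsilon_{t-1}=\frac{r(r-1-j)}{r-j}$, and $\varepsilon_t=\frac{rj}{j+1}$. Then
\begin{equation}
\label{eq:eps}
\sum_c\lambda_c\varepsilon_c=(r-1)(T-r-1)+r(r-1)=(r-1)(T-1).
\end{equation}

\begin{lemma}
\label{lem:blowup}
Let $U$ be a blow-up of $\varphi_j$ with block sizes $\m$, and let $c$ be a color with $z_c(\m)\ge 0$. Then $u_c(U)\le z_c(\m)+\varepsilon_c$. If $\m=\p$, then $U$ is a tile.
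\end{lemma}

\begin{proof}
In each case the assumption $z_c(\m)\ge0$ guarantees that $V_c$ has enough points for the following construction.

Let $c\le t-2$. Complete each point of $V_1\cup\dots\cup V_{c-1}$ to an edge with $r-1$ points of~$V_c$. These edges have colors less than $c$ and leave $z_c(\m)$ points of $V_c$ uncovered. All but at most $r-1$ points of $V_{c+1}\cup\dots\cup V_t$ can be split into edges, which have colors greater than~$c$. For $\m=\p$ the size of this union is divisible by~$r$.

Let $c=t-1$, and write $m_t=(r-j)g+\rho$ with $0\le\rho\le r-1-j$. Complete each point of $V_1\cup\dots\cup V_{t-2}$ to an edge with $r-1$ points of~$V_{t-1}$. Add $g$ edges with $j$ points in $V_{t-1}$ and $r-j$ points in $V_t$, which have color~$t$. The number of uncovered points is
$$m_{t-1}-(r-1)\sigma(\m)-jg+\rho=z_{t-1}(\m)+\tfrac{r\rho}{r-j}.$$

Let $c=t$, and write $m_{t-1}=(j+1)g+\rho$ with $0\le\rho\le j$. Complete each point of $V_1\cup\dots\cup V_{t-2}$ to an edge with $r-1$ points of $V_t$. Add $g$ edges with $j+1$ points in $V_{t-1}$ and $r-1-j$ points in~$V_t$, which have color $t-1$. This leaves $z_t(\m)+\frac{r\rho}{j+1}$ points uncovered.

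For $\m=\p$ we have $\rho=0$ in the last two cases, so $u_c(U)\le z_c(\p)=1$ for all~$c$.
\end{proof}

In particular, a blow-up with block sizes $L\p$ is a disjoint union of $L$ tiles.

A \emph{fractional matching} of a hypergraph assigns nonnegative weights $w(e)$ to its edges so that the edges through any point have total weight at most~$1$. We need the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{kahn}]
\label{thm:kahn}
For every $r$ and $\varepsilon>0$ there is an $\eta>0$ with the following property. Let $w$ be a fractional matching of an $r$-uniform hypergraph on $n$ points in which the edges through any two distinct points have total weight at most~$\eta$. Then the hypergraph has a matching of size at least $\sum_e w(e)-\varepsilon n$.
\end{theorem}

\section{Proof of the main result}
\label{sec:proof}

We first solve the problem with multiplicities in Lemmas~\ref{lem:matrix} and~\ref{lem:points}. From this we deduce that every large bad set contains a large blow-up of some $\varphi_j$, see Lemma~\ref{lem:core}. Then we show that such a blow-up together with few other points is never bad, see Lemma~\ref{lem:absorb}.

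\begin{lemma}
\label{lem:matrix}
Let $(\alpha_{ci})$ be a nonnegative $d\times d$ matrix with zero diagonal. Suppose that for any two distinct $a,b\in[d]$ there is a $j\in\{0,\dots,r-1\}$ with
\begin{equation}
\label{eq:pair}
\alpha_{ab}\ge\frac{j}{r-j}\qquad\text{and}\qquad\alpha_{ba}\ge\frac{r-1-j}{j+1}.
\end{equation}
Let $Q_1,\dots,Q_d$ be positive reals with
\begin{equation}
\label{eq:Q}
Q_c\ \ge\ 1+\sum_i\alpha_{ci}Q_i\qquad\text{for all } c\in[d].
\end{equation}
Then $\sum_c Q_c\ge T_d$. If $\sum_c Q_c=T_d$, then all inequalities~\eqref{eq:Q} are equalities, and $[d]$ can be split into a sequence of groups of size one or two such that:
\begin{enumerate}
\item[(i)] $\alpha_{ci}=r-1$ if the group of $i$ precedes the group of $c$, and $\alpha_{ci}=0$ if it follows it;
\item[(ii)] for each group $\{a,b\}$ of size two, both inequalities~\eqref{eq:pair} are equalities for some $1\le j\le r-2$.
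\end{enumerate}
\end{lemma}

\begin{proof}
Write $a\to b$ if $\alpha_{ba}\ge r-1$. By~\eqref{eq:Q} this implies $Q_b>Q_a$. Call a pair $\{a,b\}$ \emph{balanced} if neither $a\to b$ nor $b\to a$. For a balanced pair, \eqref{eq:pair} holds with $1\le j\le r-2$. Hence $r\ge3$, both $\alpha_{ab}$ and $\alpha_{ba}$ are at least $\frac1{r-1}$, and
$$\alpha_{ab}\alpha_{ba}\ \ge\ 1-\frac{r}{(j+1)(r-j)}\ \ge\ \gamma:=\frac{r-2}{2(r-1)}\ \ge\ \frac14 .$$
By~\eqref{eq:Q} every principal submatrix $A$ of $(\alpha_{ci})$ has spectral radius less than one, so $\det(I-A)>0$. For three distinct indices $a,b,c$ this reads
\begin{equation}
\label{eq:det}
\alpha_{ab}\alpha_{ba}+\alpha_{bc}\alpha_{cb}+\alpha_{ca}\alpha_{ac}+\alpha_{ab}\alpha_{bc}\alpha_{ca}+\alpha_{ba}\alpha_{cb}\alpha_{ac}<1.
\end{equation}

It follows that no index lies in two balanced pairs. Indeed, suppose that $\{a,b\}$ and $\{b,c\}$ are balanced. If $\{a,c\}$ is balanced as well, then the left-hand side of~\eqref{eq:det} is at least $3\gamma+2\gamma^{3/2}\ge1$, where we estimate the last two terms by their geometric mean. Otherwise we may assume $a\to c$, and the left-hand side is at least $2\gamma+\frac1{r-1}=1$. Moreover, if $\{a,b\}$ is balanced, then there is no $c$ with $a\to c\to b$, since this would give $\alpha_{ab}\alpha_{bc}\alpha_{ca}\ge r-1$.

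We now induct on $d$. The case $d=0$ is trivial, and the hypotheses pass to principal submatrices. Choose $b$ such that $Q_b$ is maximal. Then there is no $c$ with $b\to c$.

Suppose that $b$ lies in no balanced pair, and let $S=\sum_{c\ne b}Q_c$. Then $c\to b$ for all $c\ne b$, so $Q_b\ge 1+(r-1)S$. Therefore $\sum_cQ_c\ge 1+rS\ge 1+rT_{d-1}=T_d$.

Suppose instead that $\{a,b\}$ is balanced, with $j$ as in~\eqref{eq:pair}, and let $S=\sum_{c\ne a,b}Q_c$. By the two observations above, every $c\ne a,b$ satisfies $c\to b$ and $c\to a$. Thus
$$Q_a\ge 1+(r-1)S+\tfrac{j}{r-j}Q_b\qquad\text{and}\qquad Q_b\ge 1+(r-1)S+\tfrac{r-1-j}{j+1}Q_a.$$
Adding $r-j$ times the first inequality to $j+1$ times the second gives $Q_a+Q_b\ge r+1+(r^2-1)S$. Therefore $\sum_cQ_c\ge r+1+r^2S\ge r+1+r^2T_{d-2}=T_d$.

If $\sum_cQ_c=T_d$, then all of these estimates are tight. Take $G=\{b\}$ or $G=\{a,b\}$, respectively, as the last group. The rows indexed by $G$ then have the stated entries and satisfy~\eqref{eq:Q} with equality. By induction the remaining indices split into groups as required, and $Q_c=1+\sum_{i\notin G}\alpha_{ci}Q_i$ for $c\notin G$. Comparing this with~\eqref{eq:Q} shows that $\alpha_{ci}=0$ for $c\notin G$ and $i\in G$.
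\end{proof}

\begin{lemma}
\label{lem:points}
Let $Z\subseteq(-\infty,1]^t$ be a set such that no sum of $r$ (not necessarily distinct) points of $Z$ has two positive coordinates. Suppose that $\conv(Z)$ contains a point all of whose coordinates are at least~$1/T$. Then, after permuting the coordinates, there are $j\in\{0,\dots,r-1\}$ and $q_1,\dots,q_t\in Z$ such that for all $\m$
$$\sum_i m_iq_i=(z_1(\m),\dots,z_t(\m)),$$
where $z_1,\dots,z_t$ are the forms associated with~$\varphi_j$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is finite. Denote the $c$th coordinate of $q$ by $q(c)$. Maximize $\delta$ subject to
$$\sum_{q\in Z}w_q=1\qquad\text{and}\qquad\sum_{q\in Z}w_q\,q(c)=\delta+s_c\quad\text{for } c\in[t],$$
where the variables $w_q$, $s_c$, and $\delta$ are nonnegative. The optimum lies in $[1/T,1]$. It is attained at a basic solution, which has at most $t+1$ nonzero variables, one of them being~$\delta$. So at most $t$ points have positive weight.

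Each point of $Z$ has at most one positive coordinate, as we see by adding $r$ copies of it. On the other hand, each coordinate is positive for some point of positive weight. Hence there are exactly $t$ such points $q_1,\dots,q_t$, and we can number them so that
$$q_c(c)=\beta_c\in(0,1]\qquad\text{and}\qquad q_i(c)=-\beta_c\alpha_{ci}\ \text{ with } \alpha_{ci}\ge0 \ \text{ for } i\ne c.$$
Let $\alpha_{cc}=0$ and $Q_c=w_{q_c}/\delta$. Then
\begin{equation}
\label{eq:beta}
Q_c-\sum_i\alpha_{ci}Q_i\ \ge\ \frac1{\beta_c}\ \ge\ 1\qquad\text{and}\qquad\sum_cQ_c=\frac1\delta\le T.
\end{equation}

To verify~\eqref{eq:pair}, let $a\ne b$. The $a$th coordinate of $iq_a+(r-i)q_b$ is nonpositive for $i=0$ and positive for $i=r$. Let $j$ be the largest integer $i\le r$ for which it is nonpositive. Then $j\le\alpha_{ab}(r-j)$. For $i=j+1$ the $a$th coordinate is positive, so the $b$th is not. This means $r-1-j\le\alpha_{ba}(j+1)$.

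Thus we are in the equality case of Lemma~\ref{lem:matrix}, and~\eqref{eq:beta} gives $\beta_c=1$ for all~$c$. Suppose that a group $\{a,b\}$ of size two, with parameter $1\le j\le r-2$, is followed by a group containing some index~$c$. Then $\alpha_{ac}=\alpha_{bc}=0$. So the $a$th and $b$th coordinates of $jq_a+(r-1-j)q_b+q_c$ are $\frac{j}{r-j}$ and $\frac{r-1-j}{j+1}$. Both are positive, which is impossible.

Hence only the last group can have size two. Number the coordinates and the points in the order of the groups. If the last group has size two, let $j$ be its parameter for $a=t-1$ and $b=t$, and otherwise let $j=0$. Then $m_c-\sum_i\alpha_{ci}m_i=z_c(\m)$ for all~$c$.
\end{proof}

\begin{lemma}
\label{lem:core}
For every $L$ there is an $N(L)$ such that, in any $t$-coloring, every bad set with at least $N(L)$ points contains a blow-up of some $\varphi_j$ whose blocks all have size~$L$.
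\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of $t$-colored bad sets $V$, of sizes $n\to\infty$, that contain no such blow-up. All asymptotic notation refers to this sequence.

For a color $c$ let $H_c$ consist of the edges whose color is not~$c$. Let $\nu_c$ be the largest total weight of a fractional matching of $H_c$ in which every edge has weight at most $n^{3/2-r}$. In such a fractional matching the edges through two given points have total weight at most $n^{-1/2}$. Since $V$ is bad, Theorem~\ref{thm:kahn} yields
$$r\nu_c\ \le\ n-u_c(V)+o(n)\ \le\ (1-1/T)n+o(n).$$
By linear programming duality there is a function $y_c\colon V\to[0,\infty)$ with
$$\sum_{v\in V}y_c(v)+n^{3/2-r}\sum_{e\in H_c}\Big(1-\sum_{v\in e}y_c(v)\Big)_+=\nu_c,$$
where $(\cdot)_+$ denotes the positive part. As $y_c$ minimizes the left-hand side, its values are at most~$1$. Put $x_c(v)=1-ry_c(v)\in[1-r,1]$. Using $r\nu_c\le n$ for the second estimate, we obtain
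\begin{equation}
\label{eq:dual}
\frac1n\sum_{v\in V}x_c(v)\ge\frac1T-o(1)\qquad\text{and}\qquad\sum_{e\in H_c}\Big(\sum_{v\in e}x_c(v)\Big)_+\le n^{r-1/2}.
\end{equation}

Let $x(v)=(x_1(v),\dots,x_t(v))$. After passing to a subsequence, the distribution of $x(v)$ for a uniformly random $v\in V$ converges weakly to a probability measure $\mu$ on $[1-r,1]^t$. Let $Z$ be the support of~$\mu$. The mean of $\mu$ lies in $\conv(Z)$, and by~\eqref{eq:dual} its coordinates are at least~$1/T$. For $q\in Z$ and $\eta>0$ let $U(q,\eta)$ be the set of $v\in V$ such that $x(v)$ is at distance less than $\eta$ from~$q$. This set has $\Omega(n)$ points.

Suppose that $q^1,\dots,q^r\in Z$ and that the $c$th coordinate of $q^1+\dots+q^r$ is positive. If $\eta$ is small enough, then $\sum_ix_c(v_i)\ge\eta$ whenever $v_i\in U(q^i,\eta)$ for all~$i$. There are $\Omega(n^r)$ edges $\{v_1,\dots,v_r\}$ of this kind, and by~\eqref{eq:dual} all but $o(n^r)$ of them have color~$c$. This cannot hold for two different colors~$c$. Hence $Z$ satisfies the hypotheses of Lemma~\ref{lem:points}.

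Let $j$ and $q_1,\dots,q_t$ be given by that lemma, and rename the colors accordingly. For small fixed $\eta$ the sets $U_i=U(q_i,\eta)$ are disjoint. By~\eqref{eq:detect} and the previous paragraph, all but $o(n^r)$ edges $e\subseteq U_1\cup\dots\cup U_t$ have color $\varphi_j(|e\cap U_1|,\dots,|e\cap U_t|)$. Choose an $L$-subset of each $U_i$ uniformly at random. With probability $1-o(1)$ the union of these subsets contains none of the exceptional edges. It is then a blow-up of $\varphi_j$, contrary to our assumption.
\end{proof}

The next lemma is where the exact bound comes from. Nothing is assumed about the colors of edges that meet~$R$.

\begin{lemma}
\label{lem:absorb}
For every $h\ge1$ there is an $L$ with the following property. If $K$ is a blow-up of some $\varphi_j$ with block sizes $L\p$, and $R$ is a set of at most $h$ further points, then $K\cup R$ is not bad.
\end{lemma}

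\begin{proof}
Let $\ell=(r-1)h$, and let $V_1,\dots,V_t$ be the blocks of~$K$. We first make the edges through $R$ uniform. Choose distinct points $v_{i,1},\dots,v_{i,L}$ in each~$V_i$. Label each subset $\{g_1<\dots<g_{r-1}\}$ of $[L]$ by the list of the colors $\chi(\{v,v_{i_1,g_1},\dots,v_{i_{r-1},g_{r-1}}\})$, where $v\in R$ and $i_1,\dots,i_{r-1}\in[t]$. If $L$ is large enough, Ramsey's theorem gives a subset of $[L]$ of size $\ell T$ on which the label is constant. Split it into consecutive parts $I_1,\dots,I_t$ of sizes $\ell p_1,\dots,\ell p_t$, and let $V_i'=\{v_{i,g}:g\in I_i\}$ and $K'=\bigcup_iV_i'$.

For $v\in R$ and an $(r-1)$-subset $f$ of $K'$, the color of $f\cup\{v\}$ now depends only on $v$ and on the vector $\m=(|f\cap V_1'|,\dots,|f\cap V_t'|)$. We denote it by $\chi_v(\m)$. Since $K\setminus K'$ is a disjoint union of tiles, by Lemma~\ref{lem:tile} it suffices to show that $K'\cup R$ is not bad.

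For $v\in R$ and a color $c$ we consider two kinds of options. We may \emph{skip} $v$, at cost~$1$. Or we may \emph{use} a vector $\m$ with $|\m|=r-1$ and $\chi_v(\m)\ne c$, at cost $-z_c(\m)$. We claim that for each $v$ we can select one option for every color $c$, of cost $\kappa_c(v)$ say, such that
\begin{equation}
\label{eq:cost}
\sum_c\lambda_c\kappa_c(v)\le1.
\end{equation}
Let $\m^*=(0,\dots,0,j,r-1-j)$ and $a=\chi_v(\m^*)$. Note that
$$z_c(\m^*)=0\ \text{ for } c\le t-2,\qquad\lambda_{t-1}z_{t-1}(\m^*)=j,\qquad\lambda_tz_t(\m^*)=r-1-j.$$
There are three cases.

If $a\ge t-1$, skip $v$ for the color $a$ and use $\m^*$ for all other colors. The sum in~\eqref{eq:cost} is $(r-j)-(r-1-j)=1$ if $a=t-1$, and it is $(j+1)-j=1$ if $a=t$.

Suppose that $a\le t-2$ and that $\chi_v(\m)\ne a$ for some $\m$ with $|\m|=r-1$ and $m_1=\dots=m_a=0$. Use $\m$ for the color $a$, at cost $0$, and use $\m^*$ for all other colors. The sum is $-(r-1)$.

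Otherwise $a\le t-2$ and $\chi_v(\m)=a$ for all such~$\m$. Use $\m^*$ for the colors $c<a$, and skip $v$ for the color~$a$. For each color $c>a$ use $(r-1)\e_c$, where $\e_c$ is the $c$th unit vector, at cost $-(r-1)$. By~\eqref{eq:identities} the sum is $\lambda_a-(r-1)\sum_{c>a}\lambda_c=1$. This proves the claim.

Now fix a color $c$. For each $v\in R$ that is not skipped, choose an edge consisting of $v$ and $r-1$ points of $K'$ according to the selected vector. These edges do not have color~$c$. They can be chosen pairwise disjoint, since every block of $K'$ has at least $(r-1)h$ points. The rest of $K'$ is a blow-up with block sizes $\m'$, say. We have $z_c(\ell\p)=\ell$, and each selected vector lowers this value by at most $r-1$, so $z_c(\m')\ge0$. Moreover, $z_c(\m')$ plus the number of skipped points equals $\ell+\sum_{v\in R}\kappa_c(v)$. Lemma~\ref{lem:blowup} therefore gives
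$$u_c(K'\cup R)\ \le\ \ell+\sum_{v\in R}\kappa_c(v)+\varepsilon_c.$$
Multiply by $\lambda_c$ and sum over~$c$. By \eqref{eq:identities}, \eqref{eq:eps}, and~\eqref{eq:cost},
$$\sum_c\lambda_cu_c(K'\cup R)\ \le\ \ell T+|R|+(r-1)(T-1)\ =\ |K'\cup R|+(r-1)(T-1).$$
The weights $\lambda_c$ are positive and sum to $T$, so $K'\cup R$ is not bad.
\end{proof}

\begin{theorem}
\label{thm:main2}
For all integers $r,t\ge2$ there is an $n_0$ such that for $n\ge n_0$ every $t$-coloring of the $r$-subsets of $[n]$ admits a matching that misses a color and leaves at most
$$\frac{n+(r-1)(T-1)}{T}$$
points uncovered, where $T=1+r+\dots+r^{t-1}$.
\end{theorem}

\begin{proof}
Let $h=N(T)$ as in Lemma~\ref{lem:core}. Since $p_i\le T$ for all $i$, every bad set with at least $h$ points contains a tile by Lemma~\ref{lem:blowup}. Let $L$ be given by Lemma~\ref{lem:absorb} for this $h$, and put $n_0=N(LT)$.

Suppose that $n\ge n_0$ and that $[n]$ is bad. Then $[n]$ contains a blow-up $K$ of some $\varphi_j$ with block sizes~$L\p$. As $K$ is a disjoint union of tiles, $[n]\setminus K$ is bad by Lemma~\ref{lem:tile}. Remove tiles from $[n]\setminus K$ one at a time. The remainder stays bad, so we can continue until it is a set $R$ with fewer than $h$ points. The set $K\cup R$ arises from $[n]$ by removing disjoint tiles, and thus it is bad. This contradicts Lemma~\ref{lem:absorb}.
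\end{proof}

It remains to deduce Theorem~\ref{thm:main}. Let $kr\ge n_0$ and $h=\lfloor(k-1)/T_{t-1}\rfloor$. We may assume that $n=kr+h$. If no matching of size $k$ misses a color, then $u_c([n])\ge n-(k-1)r=h+r$ for all~$c$. Theorem~\ref{thm:main2} then gives
$$T(h+r)\le kr+h+(r-1)(T-1),$$
that is, $(T-1)(h+1)\le(k-1)r$. Since $T-1=rT_{t-1}$, this says $h+1\le(k-1)/T_{t-1}$, which contradicts the choice of~$h$.

\section{Final remarks}
\label{sec:final}

\begin{remark}
Applying Theorem~\ref{thm:main} with $\max\{k,k_0\}$ in place of $k$ shows that Conjecture~\ref{conj} holds for all $k$ if a constant depending only on $r$ and $t$ is added to the bound on~$n$. Our method does not remove this constant for small~$k$. In particular, it does not decide whether every $3$-coloring of the $r$-subsets of a set of size $r(r+1)$ admits a perfect matching with only two colors.
\end{remark}

\begin{remark}
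The parameter $j$ cannot be avoided in Lemma~\ref{lem:core} by a better estimate in Lemma~\ref{lem:matrix}, because every $\varphi_j$ is asymptotically extremal. Indeed, $z_c(\m)\le0$ whenever $|\m|=r$ and $\varphi_j(\m)\ne c$, and each point contributes at most $1$ to~$z_c$. So a blow-up of $\varphi_j$ with block sizes $L\p$ has $LT$ points and satisfies $u_c\ge z_c(L\p)=L$ for all~$c$.
\end{remark}

\begin{remark}
\label{rem:s}
Conjecture~\ref{conj} is the case $s=t-1$ of the bound
$$n\ \ge\ kr+\left\lfloor\frac{(k-1)(t-s)}{1+r+\dots+r^{s-1}}\right\rfloor,$$
which has been proposed for matchings of size $k$ with at most $s$ colors; see~\cite{bushaw,terpai}. Some restriction on $s$ and $t$ is necessary. Take a blow-up of $\varphi_0$ with $t-1$ blocks of size $h$ and a last block of size~$rh$. No color contains a matching of size $h+1$, so no matching of size $k=2h+1$ has at most two colors. Yet $n=(t-1+r)h$ satisfies the displayed bound for $s=2$ if $t\ge r+4$ and $h$ is large. We do not know the correct bound in general for $2\le s\le t-2$.
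\end{remark}

\begin{thebibliography}{99}

\bibitem{afhrrs}
N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski, and B.~Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels}, J. Combin. Theory Ser. A \textbf{119} (2012), 1200--1215.

\bibitem{afl}
N.~Alon, P.~Frankl, and L.~Lov\'asz, \emph{The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. \textbf{298} (1986), 359--370.

\bibitem{accfs}
J.~Aslam, S.~Chen, E.~Coldren, F.~Frick, and L.~Setiabrata, \emph{On the generalized Erd\H os--Kneser conjecture: proofs and reductions}, arXiv preprint (2017).

\bibitem{bes}
S.~A. Burr, P.~Erd\H os, and J.~H. Spencer, \emph{Ramsey theorems for multiple copies of graphs}, Trans. Amer. Math. Soc. \textbf{209} (1975), 87--99.

\bibitem{bushaw}
N.~Bushaw, P.~Csorba, L.~Erickson, D.~Gerbner, D.~Piguet, A.~Riet, T.~Terpai, and D.~Vu, \emph{Large matchings with few colors}, arXiv preprint.

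\bibitem{gss}
A.~Gy\'arf\'as, G.~N. S\'ark\"ozy, and S.~Selkow, \emph{Coverings by few monochromatic pieces: a transition between two Ramsey problems}, Graphs Combin. \textbf{31} (2015), 131--140.

\bibitem{kahn}
J.~Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{kly}
T.~Kan, H.~Lu, and F.~Yuan, \emph{Stability and exact extremal colourings for the Alon--Frankl--Lov\'asz bound}, arXiv:2611.02885 (2026).

\bibitem{ltwy}
H.~Liu, M.~Turevskii, L.~Wang, and Z.~Yan, \emph{Structural reductions for monochromatic matchings and Ramsey tilings}, arXiv:2606.24863 (2026).

\bibitem{lovasz}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{terpai}
T.~Terpai, \emph{Large 2-coloured matchings in 3-coloured complete hypergraphs}, Electron. J. Combin. \textbf{19} (2012).

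\end{thebibliography}

\end{document}
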